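\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\gen}{{\rm gen}}
\newcommand{\N}{{\bf N}}
\newcommand{\A}{{\rm A}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A proof of Cossey's conjecture on lifts of Brauer characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-solvable group, and let $\varphi\in\IBr_p(G)$ have vertex $Q$. We prove that $\varphi$ has at most $|Q:Q'|$ lifts in $\Irr(G)$, as conjectured by Cossey. No hypothesis is placed on $Q$ or on $p$. For odd $p$ we also prove the sharper conjecture of Cossey and Lewis on lifts with a given generalized vertex.
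\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite $p$-solvable group $G$. A \emph{lift} of $\varphi\in\IBr_p(G)$ is a character $\chi\in\Irr(G)$ that agrees with $\varphi$ on the $p$-regular elements. Lifts exist by the Fong--Swan theorem. Cossey \cite{C} conjectured that there are at most $|Q:Q'|$ of them, where $Q$ is a vertex of $\varphi$, and he proved this for groups of odd order.

Several other cases are known. For odd $p$, Cossey and Lewis \cite{CL} proved the bound when $Q$ is abelian or $Q\le{\bf O}_{p',p}(G)$. Cossey, Lewis and Navarro \cite{CLN} treated abelian vertices, and normal vertices for odd $p$. Again for odd $p$, Zhang, Chang and Jin \cite{ZCJ} weakened the normality assumption, and Zhang, Chang, Jin and Wang \cite{ZCJW} handled groups of order $p^aq^b$. For $p=2$, Jin and Wang \cite{JW} obtained the bound for those lifts that have a linear Navarro vertex (see also \cite{ZCJW}). We prove the whole conjecture.

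\begin{thm}\label{A}
Let $p$ be any prime, and let $G$ be a finite $p$-solvable group. If $\varphi\in\IBr_p(G)$ has vertex $Q$, then $\varphi$ has at most $|Q:Q'|$ lifts.
\end{thm}

The trivial Brauer character of a $p$-group attains the bound.

For odd $p$ we can say more. Suppose that $\chi=(\gamma\lambda)^G$, where $\gamma$ is a $p'$-special character and $\lambda$ is a $p$-special character of a subgroup $U$. If $Q$ is a Sylow $p$-subgroup of $U$, then $(Q,\lambda_Q)$ is called a \emph{generalized vertex} of $\chi$. The next statement was proved in \cite{CL} under the above hypotheses on $Q$, and it is Conjecture 1.3 of \cite{ZCJ}.

\begin{thm}\label{B}
Let $p$ be odd, let $G$ be $p$-solvable, and let $\varphi\in\IBr_p(G)$ have vertex $Q$. For $\delta\in\Irr(Q)$, at most $|\N_G(Q):\N_G(Q,\delta)|$ lifts of $\varphi$ have generalized vertex $(Q,\delta)$.
\end{thm}

Cossey and Lewis saw that Theorem \ref{B} would follow from a bound on the number of ways to induce $\varphi$ from a subgroup, and they asked whether that bound holds. Lewis \cite{L} proved it for solvable groups when $p=2$ or $|G|$ is odd. Puig's multiplicity modules give it for every finite group.

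\begin{thm}\label{C}
Let $G$ be a finite group, let $\varphi\in\IBr_p(G)$ have vertex $Q$, and let $Q\le H\le G$. At most $|\N_G(Q):\N_H(Q)|$ members of $\IBr_p(H)$ have vertex $Q$ and induce $\varphi$.
\end{thm}

Theorems \ref{B} and \ref{C} and the odd case of Theorem \ref{A} are proved in Section 2. The rest of the paper concerns $p=2$, where a lift need not have a linear generalized vertex. For example, the Brauer character of degree $2$ of ${\rm GL}_2(3)$ has vertex $Q_8$ and three lifts, two of which are primitive. We show that this behavior always comes from projective representations of $S_4$ and $2^4{:}(5{:}4)$, of degrees $2$ and $4$. A lift then determines a group $\cW$ of linear characters of $Q$, and we count it against certain ``generic'' elements in a coset of $\cW$.

\section{Vertices and gradings}

Let $k$ be an algebraically closed field of characteristic $p$. A module over $k$ will mean a module for a twisted group algebra, and from now on ``projective'' has its homological meaning. The usual theory carries over by passing to a central $p'$-extension. If $S$ is simple, $N\lhd G$, and $\theta$ is a simple constituent of $S|_N$, we write Clifford's theorem as $S\cong\Ind_{G_\theta}^G(\hat\theta\otimes S_1)$. Here $\hat\theta$ is a fixed twisted extension of $\theta$, and $S_1$ is a simple $G_\theta/N$-module. We do the same in characteristic zero.

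Suppose that $G$ is $p$-solvable. Then $S$ is induced from a module of $p'$-dimension, and its projective cover has dimension
\begin{equation}\label{fong}
\dim P(S)=|G|_p(\dim S)_{p'};
\end{equation}
see \cite[Chapter 10]{Nbook}. The Sylow $p$-subgroups of the inducing subgroup are vertices of $S$. The sources at a vertex $Q$ are the indecomposable summands of $S|_Q$ of $p'$-dimension.

Now let $S$ be a simple module for any finite group $G$. An \emph{inducer} of $S$ is a pair $(U,X)$, where $X$ is a $U$-submodule with $S=\bigoplus_{g\in G/U}gX$. Write $e_X$ for the associated projection onto $X$. By Frobenius reciprocity, a $U$-module that induces $S$ is isomorphic to exactly one $U$-submodule of $S$, so we identify it with an inducer. For two inducers, Mackey's formula gives
\begin{equation}\label{mackey}
\sum_{g\in U\backslash G/U'}\dim\Hom_{U\cap{}^gU'}(X,gX')=1.
\end{equation}
We call $(U,X)$ and $(U',X')$ \emph{linked} if $e_{X'}X\ne0$. By \eqref{mackey}, this is equivalent to $\Hom_{U\cap U'}(X,X')\ne0$, and the conjugates of $(U',X')$ linked with $(U,X)$ form one $U$-orbit.

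A \emph{grading} of $S$ by a $G$-set $\Lambda$ is a decomposition $S=\bigoplus_{\lambda\in\Lambda}S_\lambda$ with $gS_\lambda=S_{g\lambda}$. It is supported on one orbit. A \emph{label} of an inducer $(U,X)$ is a $U$-fixed point $\lambda\in\Lambda$. It defines the grading in which $S_\lambda=\sum_{g\in G_\lambda}gX$. Conjugate inducers always carry conjugate labels. The count in part (a) below is the elementary one used in \cite{CLN,L}.

\begin{lemma}\label{grad}
{\rm (a)} The module $S$ has at most $|\Lambda|$ gradings by $\Lambda$.

{\rm (b)} Two linked inducers with labels $\lambda,\lambda'$ define the same grading if and only if $\lambda=\lambda'$.
\end{lemma}

\begin{proof}
Distinct gradings supported on the orbit of $\lambda$ give nonisomorphic simple $G_\lambda$-submodules of dimension $\dim S/|G:G_\lambda|$. There are at most $|G:G_\lambda|$ of these, which proves (a).

If the gradings in (b) agree, then $X\subseteq S_\lambda$, while $e_{X'}$ kills every piece other than $S_{\lambda'}$. Hence $\lambda=\lambda'$. Conversely, if $\lambda=\lambda'$, then linking gives a nonzero map between the two simple $G_\lambda$-modules that occur as pieces at $\lambda$. They are therefore equal.
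\end{proof}

We say that the labels of a family of inducers are \emph{common} if they all define the same grading. In that case we may conjugate so that every label is the same point $\lambda$, and then replace $(G,S)$ by $(G_\lambda,S_\lambda)$. This does not affect linking. By part (b), distinct gradings of an inducer of $S$ give distinct gradings of $S$.

Fix a vertex $Q$ and a source $V$ of $S$. For $Q\le U\le G$, put $\cN_U=\N_U(Q,V)/Q$. If $X$ is a $U$-module with the factor set of $S$, its \emph{multiplicity module} $M(X)$ is $\Hom_Q(V,X)$ modulo the maps that are not split injective. This is an additive functor to twisted $\cN_U$-modules, and $\dim M(X)$ is the multiplicity of $V$ in $X|_Q$. We use the following theorem of Puig; see \cite[\S\S19, 26]{T}.

\begin{theorem}\label{puig}
If $X$ is indecomposable with vertex $Q$ and source $V$, then $M(X)$ is indecomposable and projective, and it determines $X$ among such modules. If $X$ is simple, then so is $M(X)$.
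\end{theorem}

Call an inducer $(U,X)$ \emph{based} if $Q\le U$ and $M(X)\ne0$. Equivalently, $X$ has vertex $Q$ and source $V$. Modules induced from proper subgroups of $Q$ do not involve $V$, so $M(S)$ is the direct sum of the $M(gX)$ over the based conjugates $gX$. Since $M(S)$ is simple, these conjugates form one $\cN_G$-orbit. Thus a based inducer gives an inducer $(\cN_U,M(X))$ of $M(S)$.

Two inducers are \emph{linked at $Q$} if, for some source $V$, they are based and their multiplicity modules are linked. They are then linked, by functoriality. Since the linked pairs of conjugates form one $G$-orbit, every linked pair is linked at some vertex. In particular, \emph{linked inducers have a vertex in common}. Linking is also symmetric, because $\dim\Hom(P,P')=\dim\Hom(P',P)$ for projective modules. For $p$-solvable $G$, linking at $Q$ means that $e_{X'}$ maps some summand of $X|_Q$ of $p'$-dimension isomorphically onto a summand of $X'|_Q$.

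\begin{proof}[Proof of Theorem \ref{C}]
Let $S$ afford $\varphi$, and let $\Lambda=\{gH:g\in\N_G(Q)\}$. If an inducer $(H,X)$ has vertex $Q$, then $({}^gH,gX)$ is based for some $g\in\N_G(Q)$. The label $gH$ defines a grading of $M(S)$ by $\Lambda$. Suppose that $X$ and $X'$ give the same grading. We may then choose $gX$ and $g'X'$ linked at $Q$, and $gH=g'H$. Linked inducers for the same subgroup are equal, so $X=X'$. Now apply Lemma \ref{grad}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, and of Theorem \ref{A} for odd $p$]
Let $\chi=(\gamma\lambda)^G$ be a lift, with $\gamma,\lambda\in\Irr(U)$ as in the introduction. For odd $p$, a $p$-special character that is irreducible modulo $p$ is linear \cite[Lemma 2.1]{N}. So $\lambda$ is linear, and the reduction of $\gamma$ is an inducer of $p'$-dimension.

Suppose that $\chi$ has generalized vertex $(Q,\delta)$. Conjugating by $\N_G(Q)$, we may assume that this inducer is based. The label $\lambda_Q$ then defines a grading of $M(S)$ by the $\N_G(Q)$-orbit of $\delta$.

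Let $\chi'=(\gamma'\lambda')^G$ give the same grading. We may assume that the two inducers are linked at $Q$ and that $\lambda_Q=\lambda'_Q$. Since $Q$ is Sylow in $D=U\cap U'$, we have $\lambda_D=\lambda'_D$. Both $\gamma^G$ and $(\gamma')^G$ are $p$-rational lifts of $\varphi$, and for odd $p$ there is only one such lift \cite{I74}. Hence $\gamma$ and ${}^g\gamma'$ share a constituent on $U\cap{}^gU'$ for some $g$. Reducing a homomorphism of lattices modulo $p$ and using \eqref{mackey}, we get $g\in UU'$. So $\gamma\lambda$ and $\gamma'\lambda'$ share a constituent on $D$, and $\chi=\chi'$. Theorem \ref{B} now follows from Lemma \ref{grad}(a).

Every primitive character is a product of a $p$-special and a $p'$-special character \cite{I84}. So every lift has a generalized vertex $(Q,\delta)$ with $\delta$ linear. Summing over the $\N_G(Q)$-orbits of linear characters gives Theorem \ref{A}.
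\end{proof}

\section{Spin spaces}

From now on $p=2$. By the Feit--Thompson theorem, we may assume that all groups are solvable. Our first lemma depends on the oddness of fully ramified sections, in the spirit of Isaacs \cite{I73}.

\begin{lemma}\label{schur}
Let $U\le G$.

{\rm (a)} If $X$ is a simple $G$-module and $\End_U(X)=k$, then $X|_U$ is simple.

{\rm (b)} If $X$ is a simple $U$-module and $\End_G(\Ind_U^GX)=k$, then $\Ind_U^GX$ is simple.
\end{lemma}

\begin{proof}
We prove both parts by induction on $|G|+|G:U|$. The hypotheses pass to intermediate subgroups, so we may assume that $U$ is maximal.

Suppose that $U$ contains a minimal normal subgroup $N$ of $G$. If $N$ is a $2$-group, it acts trivially and we factor it out. Otherwise, let $\theta$ be a simple constituent of $X|_N$. In (a), the indecomposability of $X|_U$ makes $U$ transitive on the conjugates of $\theta$. In both parts, Clifford's theorem reduces the problem to $U_\theta/N\le G_\theta/N$.

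We may now assume that $G=N\rtimes U$, where $N$ is elementary abelian and $U$ acts faithfully and irreducibly on $N$. Then $H^1(U,\Hom(N,k^\times))=0$. Let $\beta$ be the commutator form of the factor set on $N$; it takes values of odd order. The bases $\{x_n\}$ of the twisted group algebra of $N$ with $x_nx_m=\beta(n,m)^{1/2}x_{nm}$ are permuted regularly by $\Hom(N,k^\times)$. So one of them is $U$-stable, and $z=\sum_nx_n$ commutes with $U$.

In (b), right multiplication by $z$ gives a nonscalar endomorphism of $\Ind_U^GX$, a contradiction. In (a), the form $\beta$ is trivial or nondegenerate. If it is nondegenerate, the twisted group algebra of $N$ is simple, so $z$ is not scalar on $X$, again a contradiction. If it is trivial, then $X$ is induced from a module $X_\lambda$ for $NU_\lambda$ on which $N$ acts by scalars. Hence $X|_U=\Ind_{U_\lambda}^UX_\lambda$ with $X_\lambda$ simple for $U_\lambda$, and (b) applies to $U$.
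\end{proof}

For $q\in\{3,5\}$, the group ${\rm AGL}_1(q)$ acts on the symplectic space $\mathsf F_q=\mathbb F_2^q/\langle(1,\dots,1)\rangle$. We call its subgroup of order $q$ the \emph{rotation group}. The images of the $q$ standard basis vectors are the \emph{generic vectors}. The $q-1$ eigenlines of the rotation group on $k\otimes\mathsf F_q$ are the \emph{orientations}. They are permuted regularly by the quotient of order $q-1$, and a generic vector has a nonzero coordinate on each of them.

A \emph{spin space} is a direct sum $W=\bigoplus_{i\in I}W_i$, possibly zero, of \emph{factors} that are copies of $\mathsf F_3$ or $\mathsf F_5$ with this structure. Its automorphism group is
\[
\A(W)=({\rm AGL}_1(3)\wr S_m)\times({\rm AGL}_1(5)\wr S_n),
\]
and groups always act on spin spaces through $\A(W)$. Let $W^\gen$ be the set of vectors that are generic in every factor, and let $\Omega$ be the product of the sets of orientations. Then $|W^\gen|$ is odd and $|\Omega|$ is a power of $2$. Put
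\[
Y=Y_W=\bigotimes_{i\in I}(k\otimes W_i),\qquad y_w=\bigotimes_{i\in I}w_i\quad(w\in W^\gen).
\]
The module $Y$ is self-dual, and it is a direct sum of lines indexed by $\Omega$. We write $\eps$ also for the line indexed by $\eps\in\Omega$. For $J\subseteq I$, the symbols $W_J$, $Y_J$ and $\Omega_J$ refer to the factors in $J$, and $J^c=I\setminus J$.

The Brauer character of $Y$ has no zeros, since its values are products of the numbers $q-1$ and $-1$. So we may \emph{cancel} $Y$: if $Y\otimes X\cong Y\otimes X'$ is simple, then $X\cong X'$.

The hypotheses of the next lemma hold whenever $Y$ is a simple $U$-module.

\begin{lemma}\label{spin}
Let $U\le\A(W)$ be transitive on $\Omega$. Assume that $U$ fixes no generic vector of any nonzero $U$-invariant $W_J$.

{\rm (a)} Every submodule of $W$ is a sum of factors. In particular, $W$ is semisimple and $W^U=0$.

{\rm (b)} The module $W$ has no other spin structure satisfying these hypotheses.

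{\rm (c)} Suppose also that $W\ne0$ and that $U$ is transitive on $W^\gen$. Let $U_0$ be the kernel of the action on $I$. For a Sylow $2$-subgroup $R$ of $U$, let $J(R)$ be the set of factors on which $R\cap U_0$ acts nontrivially. Then $J(R)$ is nonempty and $U$-invariant, and $U$ contains the rotation group of each factor in $J(R)$.
\end{lemma}

\begin{proof}
Assume that $W\ne0$. Since $2^{|I|}$ divides $|U|$ but not $|I|!$, the group $U_0$ has even order. Let $K$ be its normal $2$-complement, which consists of rotations. If $K=1$, then $U_0$ fixes exactly one generic vector in each factor on which it acts nontrivially. The sum of these vectors is fixed by $U$, a contradiction. So $K\ne1$.

Let $1\ne L\le K$ with $L\lhd U$. The factors on which $L$ acts nontrivially are irreducible $L$-modules, and they are pairwise nonisomorphic. Otherwise, the orientations that assign the same character of $L$ to isomorphic factors would form a proper nonempty invariant subset of $\Omega$. Thus every submodule of $[W,K]$ is a sum of factors, and (a) follows by induction applied to ${\bf C}_W(K)$.

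For (b), we may assume that $W$ is irreducible. Let $K'$ belong to a second structure. If $K\cap K'=1$, then $K'$ centralizes $K$ and so fixes every factor of the first structure. This gives $K'\le K$, which is absurd. Hence the factors of both structures are the irreducible $(K\cap K')$-submodules. By the hypotheses, the stabilizer of a factor induces all of ${\rm AGL}_1(q)$ on it. This determines the rotation group and the generic vectors.

In (c), $J(R)$ is the set of factors on which $U_0$ induces a group of even order, so it is nonempty and invariant. Identify $W^\gen$ with $\prod\mathbb F_{q_i}$, taking as origin a vector fixed by $R$. Then $K$ acts by translations and $R\cap U_0$ acts diagonally. The $U_0$-orbit of the origin is $K$. By transitivity, all $U_0$-orbits have size $|K|$, so they are the cosets of $K$. Hence $(r-1)v\in K$ for all $v$ and all $r\in R\cap U_0$, which proves (c).
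\end{proof}

The next lemma is the key to the case $p=2$. It recovers a spin space from one generic vector together with a simple module for the stabilizer of that vector. A spin space used as a label always includes its spin structure.

\begin{lemma}\label{key}
Let $S$ be a simple $G$-module, and let $G$ act on a finite abelian $2$-group $A$. Let $(U,Y_W\otimes X)$ be an inducer of $S$, where $W\le A$ is a $U$-invariant spin space and $\dim X$ is odd. Let $a\in A^U$ and $u\in a+W^\gen$, and put $Z=\Ind_{U_u}^{G_u}X$.

{\rm (a)} The group $U$ is transitive on $W^\gen$, and $Z$ is simple.

{\rm (b)} If $U',W',X',a'$ are further such data with the same $u$, and $Z'\cong Z$, then the labels $(W,a)$ and $(W',a')$ define the same grading of $S$.
\end{lemma}

\begin{proof}
For any two sets of data, put $D=U\cap U'$ and $\Delta=(a+W^\gen)\cap(a'+W'^{\,\gen})$. We claim that the vectors $y_{v-a}\otimes y'_{v-a'}$, for $v\in\Delta$, are linearly independent.

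Fix $v\in\Delta$, and write $w=v-a$ and $w'=v-a'$. The differences between $w_i$ and the other generic vectors of $W_i$ form a basis of $W_i$, and likewise for $W'_j$. Any $r$ factors of $W$ and $s$ factors of $W'$ together span a space of dimension at least $2\max(r,s)\ge r+s$. By Rado's theorem on independent transversals \cite{R}, we can choose one difference $d_i$ or $d'_j$ in each factor so that all the chosen vectors are linearly independent. Let $\ell_i$ be the linear functional on $W_i$ that is $1$ on $w_i$ and $w_i+d_i$ and is $0$ on the other generic vectors. Define $\ell'_j$ similarly. The tensor product of these functionals is $1$ on the vector indexed by $v$. If it is nonzero on the vector indexed by $v_1$, then $v_1-v\in\langle d_i\rangle\cap\langle d'_j\rangle=0$. This proves the claim.

It follows that
\begin{equation}\label{kernel}
(f_v)_{v\in\Delta}\longmapsto\sum_{v\in\Delta}\langle y_{v-a},-\rangle\,y'_{v-a'}\otimes f_v
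\end{equation}
is an injective $D$-map from $\bigoplus_\Delta\Hom_k(X,X')$ to $\Hom_k(Y\otimes X,Y'\otimes X')$. Taking fixed points, we obtain
\[
\sum_{v\in D\backslash\Delta}\dim\Hom_{D_v}(X,X')\le\dim\Hom_D(Y\otimes X,Y'\otimes X').
\]
Let the second set of data run over the conjugates of the first, and sum over double cosets. By \eqref{mackey}, the total on the left is at most $1$. The trivial double coset contributes at least $1$ for each $U$-orbit on $W^\gen$, so there is only one orbit. Mackey's formula now identifies the total with $\dim\End_{G_u}(Z)$. Thus $\End_{G_u}(Z)=k$ and $\End_{U_u}(X)=k$, and the two parts of Lemma \ref{schur} give (a).

For (b), conjugate by $G_u$ so that $(U_u,X)$ and $(U'_u,X')$ are linked inducers of $Z$. Their common vertex $R\le D_u$ is a Sylow $2$-subgroup of both $U$ and $U'$. So $R$ is transitive on $\Omega$ and on $\Omega'$, and it fixes a unique generic vector in each $R$-invariant sum of factors. A nonzero element of $\Hom_{D_u}(X,X')$ gives a nonzero $D$-map $F$ through \eqref{kernel}, with $v$ running over the $D$-orbit of $u$. Hence the two inducers of $S$ are linked, and $F$ is a multiple of the linking projection.

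Suppose that $D$ fixes a generic vector of a nonzero invariant $W'_J$. This vector is the $J$-part of $u-a'$, so all the $y'_{v-a'}$ occurring in $F$ have the same tensor factor on $J$. Choose $\eps$ with $F(\eps\otimes X)\ne0$. The set of $\eps'$ for which $F$ has a nonzero component $\eps\otimes X\to\eps'\otimes X'$ is closed under arbitrary changes on $J$, so its size is even. On the other hand, these are exactly the $\eps'$ for which the inducers $(U_\eps,\eps\otimes X)$ and $(U'_{\eps'},\eps'\otimes X')$ are linked. They form one $D_\eps$-orbit, and a point stabilizer contains a common vertex, which is Sylow in $U_\eps$. So the size is odd, a contradiction. By symmetry, Lemma \ref{spin} applies to the actions of $D$ on both $W$ and $W'$.

The span of $\{du-u:d\in D\}$ is a submodule of $W\cap W'$, so it is a sum of factors of $W$. The group $D$ fixes the part of $u-a$ in the remaining factors, so no factors remain. Thus this span is $W$, and likewise it is $W'$. The spin structures agree by Lemma \ref{spin}(b), and $a-a'\in W^D=0$. Lemma \ref{grad}(b) completes the proof.
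\end{proof}

We can now extend the count in Lemma \ref{grad}(a) to spin spaces.

\begin{lemma}\label{pack}
Let $M$ be a simple projective $\Gamma$-module. Let $\Gamma$ act on a finite abelian $2$-group $B$, and let $\Sigma\subseteq B$ be invariant. Consider the gradings of $M$ by pairs $(W,a)$ such that $W\le B$ is a spin space, $a+W^\gen\subseteq\Sigma$, and $M_{(W,a)}$ has $Y_W$ as a tensor factor. The sum of $|W^\gen|$ over these gradings is at most $|\Sigma|$.
\end{lemma}

\begin{proof}
By inducing the other tensor factor from a module of odd dimension, we represent each grading by data $U,W,X,a$ as in Lemma \ref{key}. Then $a+W^\gen$ lies in one $\Gamma$-orbit. Fix $u\in\Sigma$, and consider the gradings belonging to its orbit. They give pairwise nonisomorphic simple $\Gamma_u$-modules $Z$.

Pairing with $y_{u-a}$ gives a nonzero $U_u$-map $M\to X$, so each $Z$ is a quotient of $M|_{\Gamma_u}$. Since $M$ is projective, $\bigoplus P(Z)$ is a summand of $M|_{\Gamma_u}$. By \eqref{fong},
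\[
|\Gamma:\Gamma_u|\dim P(Z)=|\Gamma|_2\,|\Gamma:U_u|_{2'}\dim X=|W^\gen|\dim M.
\]
These gradings therefore contribute at most $|\Gamma:\Gamma_u|$. Now sum over the orbits in $\Sigma$.
\end{proof}

The labels arising from lifts lie in an affine space with no preferred origin. The following lemma allows us to replace that space by $B$.

\begin{lemma}\label{untwist}
Let $\Gamma$ act on a finite abelian $2$-group $B$. Let $W\le B$ be an invariant spin space, and let $X$ be a $\Gamma$-module with $Y_W\otimes X$ simple. Let $T$ be a $\Gamma$-set with a compatible regular action of $B/W$. Consider a family, closed under conjugation, of odd-dimensional inducers of $X$ with labels in $T$. Assume that whenever two members, with subgroups $H,H'$ and labels $t,t'$, are linked, the element $t-t'$ lifts to $B^{H\cap H'}$. Then the family defines at most as many gradings as $X$ has gradings by $B$.
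\end{lemma}

\begin{proof}
Linked members have a common Sylow $2$-subgroup. The obstruction to lifting $t-t'$ lies in $H^1(H\cap H',W)$, so the hypothesis can be tested on that Sylow subgroup. We use induction on $|\Gamma|+|B|$. The case $\Gamma=1$ is clear.

Suppose first that $\Gamma$ has a normal $2$-subgroup $L\ne1$. It lies in every $H$, and it acts trivially on $W$ and $X$. By hypothesis, the $B^L$-orbit of $t$ is a common label. Pass to its stabilizer, replace $B$ by $B^L$, and factor out $L$. The result follows by induction.

Suppose next that $\Gamma$ has a normal subgroup $L\ne1$ of odd order that either centralizes $W$ or lies in every $H$. Put $B_1=[B,L]$. Then
\[
B=B_1\oplus B^L,\qquad T\cong B_1/(W\cap B_1)\times T^L.
\]
The first coordinate of $t$ is represented by an element $b\in B_1^H$. Indeed, $W\cap B_1=0$ in the first alternative, and we take $b=0$ in the second. If $B_1\ne0$, sort the members according to the grading defined by $b$. For each such grading, apply induction to the stabilizer of $b$, with $B^L$, $W^L$ and $T^L$. Adding the bounds gives the result.

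If $B_1=0$, then $L$ acts trivially on $B$ and $T$. Induce each member to $HL$, and take its Clifford correspondent over a fixed simple constituent $\theta$ of $X|_L$. Removing $\hat\theta$ gives a family for $\Gamma_\theta/L$ that defines the same number of gradings. If two new members are linked, then suitable $L$-conjugates of the old ones are linked, with the same labels and the same Sylow subgroups. So the hypothesis persists, and induction applies.

In the remaining case, $\Gamma$ acts faithfully on $W\ne0$. Lemmas \ref{key}(a) and \ref{spin}(c) give each member a label $J(R)$, where $R$ is Sylow in $H$. These labels are common, since linked members share a Sylow subgroup. Pass to the stabilizer of $J(R)$. The rotation groups of its factors then generate a normal subgroup lying in every $H$, and we are in the preceding case.
\end{proof}

The last lemma of this section bounds the number of ways to extend a linear character. Its proof uses the description of integral Cayley graphs of abelian groups due to Bridges and Mena \cite{BM}; we include the short argument.

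\begin{lemma}\label{cube}
Let a $2$-group $P$ act on a spin space, transitively on $\Omega$, and let $Q=P_\eps$. Then $|P:P'Q|\le|\Omega^Q|$.
\end{lemma}

\begin{proof}
Join two elements of $\Omega$ if they differ in just one factor, where the eigenvalues of one are the squares of those of the other. This $P$-invariant graph is a product of edges and $4$-cycles. It is therefore a hypercube, so it is connected and has integer eigenvalues. If $c$ is the number of $Q$-orbits on the neighbors of $\eps$, then $|\Omega^Q|=2^c$.

Map $\Omega=P/Q$ onto $A=P/P'Q$, and let $m(a)$ count the neighbors of $\eps$ that map to $a$. The support of $m$ generates $A$ and has at most $c$ elements. For each $\lambda\in\Irr(A)$, the sum $\sum_a m(a)\lambda(a)$ is an eigenvalue of the graph, hence an integer. By Fourier inversion and Galois conjugation, $m$ is constant on the generators of each cyclic subgroup. Let $C_1,\dots,C_r$ be the nontrivial cyclic subgroups generated by elements of the support. Then $|A|\le\prod|C_i|\le2^{\sum|C_i|/2}\le2^c$.
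\end{proof}

\section{Lifts}

Let $\mu$ be the group of complex roots of unity of $2$-power order. The group $\mathsf F_q$ has an irreducible twisted complex representation of degree $q-1$ whose commutator form is its symplectic form. Its normalizer in ${\rm PGL}_{q-1}(\mathbb C)$ is an extension of $\mathsf F_q$ by ${\rm Sp}(\mathsf F_q)$. The preimage of ${\rm AGL}_1(q)$ splits, by the Frattini argument. Taking tensor products, we obtain for each spin space a group
\[
\cC(W)=W\rtimes\A(W)\le{\rm PGL}_{|\Omega|}(\mathbb C).
\]
A \emph{spin representation} of $U$ is a twisted complex representation $\Theta$, with factor set and determinants in $\mu$, that lies over a homomorphism $\sigma:U\to\cC(W)$. If $J$ is $U$-invariant, then $\sigma=(\sigma_J,\sigma_{J^c})$ and $\Theta=\Theta_J\otimes\Theta_{J^c}$. The next lemma shows why only $q=3$ and $q=5$ occur.

\begin{lemma}\label{class}
Let $N\lhd U$ be an elementary abelian $2$-group. Let $\Theta$ be a twisted representation of $U$, with factor set and determinants in $\mu$, that is irreducible on $N$ and has simple reduction modulo $2$. Then $\Theta$ is a spin representation with $\sigma(N)=W$, and its reduction is $Y_W$.
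\end{lemma}

\begin{proof}
The projective image $W$ of $N$ is a nondegenerate symplectic space. If it had a nonzero invariant totally isotropic subspace, then $\Theta$ would be induced from a subgroup not containing $N$. This is impossible, since $N$ acts trivially on the simple reduction. So $W$ is an orthogonal sum of irreducible modules, and $\Theta$ is a corresponding tensor product. We may assume that $W$ is irreducible and nonzero.

A minimal normal subgroup $L$ of $U/{\bf C}_U(W)$ is an elementary abelian $q$-group with $q$ odd, and $W^L=0$. Group the irreducible $L$-submodules according to their kernels. This gives an orthogonal decomposition $W=\bigoplus W_i$ permuted by $U$. Up to scalars, $\Theta$ is tensor induced from a representation $\Theta_i$ of the stabilizer $U_i$ of $W_i$. The reduction of $\Theta_i$ is simple, since a proper submodule would tensor induce to a proper submodule.

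The group $L$ acts on $W_i$ as a fixed-point-free group $\langle z\rangle$ of order $q$. Write $|W_i|=4^m$. Lifting $z$ to the projective image, we have $|{\rm tr}\,\Theta_i(z^j)|^2=|{\bf C}_{W_i}(z^j)|=1$ for $z^j\ne1$. By Clifford's theorem for the reduction, $z$ has $r$ eigenvalues of equal multiplicity $e$, permuted transitively by $U_i$. Thus $er=2^m$ and $qe^2r=4^m+q-1$. This gives
\[
e^2r(q-r)=q-1,
\]
so $e=1$ and $r=2^m=q-1$.

Hence $z$ is irreducible on $W_i$ and self-centralizing in ${\rm Sp}(W_i)$, and it has index at most $2m$ in its normalizer. Transitivity forces $2^m\le2m$. So $q\in\{3,5\}$, and $U_i$ induces ${\rm AGL}_1(q)$ on $W_i\cong\mathsf F_q$. Up to scalars, the reduction of $\Theta_i$ is the unique simple module of dimension $q-1$ for this group, namely $k\otimes W_i$. So the reduction of $\Theta$ is $Y_W$ tensored with a linear character, and that character is trivial because the determinants lie in $\mu$.
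\end{proof}

A \emph{frame} for $(G,S)$ consists of a homomorphism $\sigma:U\to\cC(W)$ and a $U$-module $X$ of odd dimension such that $(U,Y_W\otimes X)$ is an inducer of $S$ and
\begin{equation}\label{N}
\sigma_J(U)\supseteq W_J\quad\text{for every $U$-orbit $J$ of factors.}
\end{equation}
Condition \eqref{N} passes to subgroups of odd index. Since $W_J$ is self-centralizing in $\cC(W_J)$, it implies that ${\bf O}_{2'}(\sigma(U))=1$. Also, ${\bf O}_2(\sigma(U))\le W$ because $W$ is semisimple. The vertices of $Y\otimes X=\Ind_{U_\eps}^U(\eps\otimes X)$ are the Sylow $2$-subgroups of the groups $U_\eps$.

\begin{lemma}\label{rigid}
Let $\sigma,\sigma':D\to\cC(W)$ agree on a subgroup $D_1$ of odd index for which $Y$ is simple. If $\sigma$ satisfies \eqref{N}, then $\sigma=\sigma'$, and $\sigma(D)$ has trivial centralizer in $\cC(W)$.
\end{lemma}

\begin{proof}
Assume that $W\ne0$, and let $R$ be Sylow in $D_1$. Then
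\[
{\bf O}_2(\sigma(D))=\sigma(D)\cap W=\sigma(R)\cap W=\sigma'(D)\cap W
\]
is a nonzero sum $W_J$ of factors. Let $C$ be the normal closure of $R\cap\sigma^{-1}(W)$ in $D$. Both maps send $C$ onto the abelian $2$-group $W_J$. They agree on the Sylow subgroup $R\cap C$, and hence on $C$. So they give the same action of $D$ on $W_J$, and $\sigma_J$ and $\sigma'_J$ differ by a cocycle that vanishes on $D_1$. This cocycle is the coboundary of an element of $W_J^{D_1}=0$.

An element centralizing $\sigma(D)$ centralizes $W_J$, so its component in $\cC(W_J)$ lies in $W_J^D=0$. Both assertions now follow by induction applied to $J^c$.
\end{proof}

An \emph{identification} of $\cC(W)$ with $\cC(W')$ is an isomorphism of spin spaces followed by an inner automorphism. Two frames are \emph{congruent} if, after conjugating one of them and making an identification, we have
\[
\sigma=\sigma'\ \text{on}\ D=U\cap U'\qquad\text{and}\qquad\Hom_D(X,X')\ne0.
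\]
In this position the frames are linked. By \eqref{mackey} we have $\End_D(Y)=k$, so $Y|_D$ is simple by Lemma \ref{schur}. Thus $D$ is transitive on $\Omega$. It also contains a common vertex, so it has odd index in $U$ and $U'$. The identification is unique by Lemma \ref{rigid}.

A \emph{marking} of a frame is a spin representation $\Theta$ over $\sigma$. Suppose that two congruent frames have markings whose factor sets are restrictions of one factor set $\alpha$. In linked position, $\Theta'=d\Theta$ on $D$ for a linear character $d:D\to\mu$. We call $d$ their \emph{difference}. Markings are conjugated in the twisted group algebra defined by $\alpha$.

\begin{lemma}\label{frames}
Fix a factor set on $G$ whose values are roots of unity, and consider the representations with this factor set that reduce to $S$. We can assign to each a frame and a marking, whose factor set is the $2$-part of the given one, so that nonisomorphic representations with congruent frames have nontrivial difference.
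\end{lemma}

\begin{proof}
By induction on $|G|$, we write each representation as $\Ind_U^G(\Theta\otimes\xi)$, where $\xi$ reduces to $X$ and has factor set and determinants of odd order. The case $G=1$ is clear.

Let $N$ be minimal normal in $G$. Rescale so that the $2$-part of the factor set is inflated from $G/N$ if $|N|$ is odd, and so that its odd part is inflated if $N$ is a $2$-group. Choose one $\theta$ from each orbit of irreducible twisted representations of $N$. Choose $\hat\theta$ to have factor set and determinants of odd order in the first case, and in $\mu$ in the second.

Each representation has the form $\Ind_{G_\theta}^G(\hat\theta\otimes L_1)$, where both tensor factors have simple reduction. By induction, $L_1$ is induced from $\Theta_1\otimes\xi_1$ on some $U/N$. If $|N|$ is odd, put $\Theta=\Theta_1$ and $\xi=\hat\theta\otimes\xi_1$. Otherwise, use Lemma \ref{class} and put $\Theta=\hat\theta\otimes\Theta_1$ and $\xi=\xi_1$. Condition \eqref{N} holds in both cases.

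Suppose that two of these frames are congruent with trivial difference. We recover $\theta$ from $X|_N$ in the first case and from $\Theta|_N$ in the second. So both representations use the same $\theta$, and the conjugation that links the frames lies in $G_\theta$. Remove $\hat\theta$. In the second case, the identification respects the factors in $\sigma(N)$, and it is trivial on them by Lemma \ref{rigid}. We obtain $\Theta_1=\Theta'_1$ on $D/N$ and a nonzero $D$-map between the reductions of $\xi_1$ and $\xi'_1$. So $L_1$ and $L'_1$ have the same reduction, and their frames are congruent with trivial difference. By induction, $L_1\cong L'_1$.
\end{proof}

We now examine a frame at a vertex. Fix $Q$ and $V$, put $B=\Hom(Q,\mu)$, and suppose that the frame is based. Since $Q$ fixes an orientation, the stabilizer in $Q$ of a factor acts trivially on that factor. Hence $W^Q$ is a spin space with one factor for each $Q$-orbit on $I$. Its generic vectors and orientations are the $Q$-fixed ones of $W$. Only the $Q$-fixed lines of $Y$ contribute to the multiplicity module, so
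\begin{equation}\label{local}
M(Y_W\otimes X)\cong Y_{W^Q}\otimes M(X).
\end{equation}
To identify the span of those lines, note that for a $Q$-orbit $J$ the map $w\mapsto\bigotimes_{i\in J}w_i$ on $W_J^Q$ is additive modulo the other lines. The module $M(X)$ has odd dimension, since it is simple for the odd order group $\cN_{U_\eps}$.

Each $u\in W^Q$ commutes with $\sigma(Q)$ in $\cC(W)$. Taking commutators of matrices therefore gives a character $b_u:Q\to\{\pm1\}$. By \eqref{local} and Lemma \ref{spin}, the kernel of $u\mapsto b_u$ is a sum of factors of $W^Q$. So
\[
\cW=\{b_u:u\in W^Q\}\le B
\]
is a spin space. It is a label of the inducer $M(Y\otimes X)$ of $M(S)$, and we call the resulting grading the \emph{local type} of the frame. Fixing an orientation of the kernel shows that $M(Y\otimes X)$ is induced from a module $Y_\cW\otimes X_0$ with $\dim X_0$ odd.

\begin{lemma}\label{stab}
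For a marking $\Theta$, the stabilizer in $B$ of the character of $\Theta|_Q$ is $\cW$.
\end{lemma}

\begin{proof}
Conjugation by $u$ shows that $b_u$ stabilizes the character. For the converse, we assume only that $Y$ is simple and that $Q$ is Sylow in $U_\eps$, and we use induction on $|I|$. Let $b\in B$ be trivial wherever ${\rm tr}\,\Theta\ne0$ on $Q$. Then $b$ factors through $\sigma(Q)$, and we may assume that $W\ne0$.

Suppose that $W_J=\sigma(U)\cap W$ is nonzero. It lies in $\sigma(Q)$. The restriction of $b$ to $W_J$ is $Q$-invariant, so after multiplying by some $b_u$ with $u\in W_J^Q$, we may assume that it is trivial. The matrices of $W_J$ span the full matrix algebra, so every coset of $W_J$ contains an element on which ${\rm tr}\,\Theta_J\ne0$. Hence $b$ is trivial wherever ${\rm tr}\,\Theta_{J^c}\ne0$.

Otherwise, $\sigma(U)$ is faithful on $W$ and has a normal subgroup $L\ne1$ of odd order. Put $W_J=[W,L]$. Since $H^1(\sigma(U),W_J)=0$, we may assume that $\sigma_J(U)\le\A(W_J)$. Up to a scalar and conjugation, each element of $Q$ then acts in $\Theta_J$ by permuting tensor factors, so its trace is nonzero. Again $b$ is trivial wherever ${\rm tr}\,\Theta_{J^c}\ne0$.

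In both cases, apply induction to $\Theta_{J^c}$ on the stabilizer of the $J$-part of $\eps$.
\end{proof}

Let $N$ be a normal $2$-subgroup of $G$. It lies in every vertex, and $\sigma(N)$ is a sum $W_J$ of factors. The symplectic form embeds $W_J$ in $A=\Hom(N,\{\pm1\})$, so $W_J$ is a label of the frame. The next lemma shows that this label can be detected at the vertex.

\begin{lemma}\label{global}
For frames with the same local type, the labels $\sigma(N)\le A$ are common.
\end{lemma}

\begin{proof}
Take two based frames. Replace $U$ by the stabilizer of a $Q$-fixed orientation of $W_{J^c}$, and absorb the corresponding line into $X$. This does not change the grading in question. We now have data as in Lemma \ref{key}, with $W=\sigma(N)\le A$ and $a=0$.

The spin space $W^Q$ is the restriction of $\cW$ to $N$, so it is a common label for $M(S)$. We may assume that it is the same for both frames. Let $H$ be its stabilizer in $\cN_G$. By \eqref{local} and cancellation, $\widehat X=\Ind_{\cN_U}^HM(X)$ is the same for both frames. Fix a generic vector $u$ and an orientation $\eps$ of $W^Q$, and put
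\[
Z=\Ind_{U_u}^{G_u}X,\qquad\mathcal P=\Ind_{U_{u,\eps}}^{G_u}X.
\]
The module $Z$ is simple by Lemma \ref{key}(a). The index $|U_u:U_{u,\eps}|$ is a power of $2$. So inducing $X$ to $G_u$ from a Hall $2'$-subgroup of $U_{u,\eps}$ gives a projective module of dimension $\dim P(Z)$, by \eqref{fong}. This module maps onto $\mathcal P$, which maps onto $Z$. Therefore $\mathcal P$ has simple head $Z$. In particular, $\mathcal P$ and $X|_{U_{u,\eps}}$ are indecomposable, with vertex $Q$ and source $V$.

By Sylow's theorem and the conjugacy of sources, the summands $gX$ of $\mathcal P$ that contribute to $M(\mathcal P)$ form one $\cN_{G_u}$-orbit. So $M(\mathcal P)$ is induced from $M(X)$ on $\cN_{U_{u,\eps}}$. The group $\cN_U$ is transitive on the generic vectors and on the orientations of $W^Q$. These sets have coprime sizes, so it is transitive on pairs. Mackey's formula now gives
\[
M(\mathcal P)\cong\Ind_{H_{u,\eps}}^{\cN_{G_u}}\widehat X,
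\]
which is the same for both frames. By Theorem \ref{puig}, $\mathcal P\cong\mathcal P'$. Hence $Z\cong Z'$, and Lemma \ref{key}(b) applies.
\end{proof}

\section{Counting lifts}

The induction replaces markings by twisted representations of smaller groups, so we need some flexibility about their factor sets. A \emph{marked family} consists of an inducer $(G_0,S_0)$ of $S$, a factor set $\alpha\in Z^2(G_0,\mu)$, and a list of pairwise congruent frames for $(G_0,S_0)$, each with a marking of factor set $\alpha$. Differences are computed after conjugating in $G_0$. The family is \emph{separated} if distinct members have nontrivial difference. It is \emph{tight} if each difference $d:D\to\mu$ is trivial on the Sylow $2$-subgroups of the groups $D_\eps$. These subgroups are vertices, and they are conjugate in $D$.

A \emph{weighting} of a set of frames, taken up to conjugacy, is a partition into classes $\tau$ of pairwise congruent frames, together with a nonnegative integer $w_\tau$ for each class. The following is our main inductive statement.

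\begin{theorem}\label{main}
Let $\mathcal F$ be a set of frames for $(G,S)$ having the same local type, with label $\cW$. Then $\mathcal F$ has a weighting with $\sum w_\tau\le|\cW^\gen|$ such that every separated tight marked family with frames in $\tau$ has at most $w_\tau$ members.
\end{theorem}

We first show how to pass from one local type to all of them. This will be used in the induction as well as at the end.

\begin{lemma}\label{sum}
Assume Theorem \ref{main} for $(G,S)$, and let $\mathcal F$ be any set of frames. Suppose that the based frames carry common labels $(B_0,\Sigma)$ for $M(S)$, where $B_0\le B$ and $\Sigma\subseteq B$ is a union of $B_0$-cosets containing $\cW^\gen$. Then $\mathcal F$ has a weighting with $\sum w_\tau\le|\Sigma|$ and the following property. A separated marked family with frames in $\tau$ has at most $w_\tau$ members, provided that $d|_Q\in B_0$ whenever two members are linked at $Q$.
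\end{lemma}

\begin{proof}
Pass to the stabilizer of $(B_0,\Sigma)$ in $\cN_G$ and the corresponding piece of $M(S)$, which is simple and projective. A local type $s$ has a piece $Y_{\cW_s}\otimes\widehat X_s$. Let $m_s$ be the number of gradings of $\widehat X_s$ by $B_0$. By cancellation, these give distinct gradings by pairs $(\cW_s,a)$. So Lemma \ref{pack} yields
\[
\sum_sm_s|\cW_s^\gen|\le|\Sigma|.
\]
Apply Theorem \ref{main} to the frames of each local type $s$, and multiply the weights by $m_s$. It remains to split a marked family as in the statement, of local type $s$, into at most $m_s$ tight families.

We may assume that $(G_0,S_0)$ is based. For a based member, let $t$ be the character of $\Theta|_Q$, and put $T=B_0t$. By the hypothesis on differences, $(B_0,\Sigma,\cW,T)$ is a common label for $M(S_0)$. Let $\Gamma$ be its stabilizer in $\cN_{G_0}$. The corresponding piece is $Y_\cW\otimes X_\Gamma$, where $X_\Gamma$ is an inducer of $\widehat X_s$.

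By Lemma \ref{stab}, the group $B_0/(B_0\cap\cW)$ acts regularly on $T$, and $B_0\cap\cW$ is a spin space by Lemma \ref{spin}. Each member gives an odd-dimensional inducer $X_0$ of $X_\Gamma$ with label $t$. If two of these are linked, then the frames are linked at $Q$. In that case $t'=d|_Q\,t$, and $d|_Q\in B_0$ is fixed by $\N_D(Q)$. So Lemma \ref{untwist} applies, and the labels $t$ define at most $m_s$ gradings.

Suppose that two members define the same grading, and link them at $Q$. Then $t=t'$, so $d|_Q\in\cW$ by Lemma \ref{stab}. Since $Y|_D$ is simple, Theorem \ref{puig} and \eqref{local} show that $Y_{W^Q}$ is simple for $\N_D(Q)$. By Lemma \ref{spin}, this group fixes no nontrivial element of $\cW$. Thus $d|_Q=1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|G|$. If $G=1$, one class of weight $1$ suffices. We will use two reductions.

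(i) If the frames have common labels for $S$, we may pass to the stabilizer of a label. In a marked family, we likewise pass to the stabilizer in $G_0$. Linking is unaffected, so congruence, differences, and equality of local types are unaffected too.

(ii) Suppose that a normal $2$-subgroup $N_0$ lies in the kernel of every $\sigma$. Then the frames descend to $G/N_0$. In a marked family whose differences are trivial on $N_0$, the scalar functions $\Theta|_{N_0}$ are common labels. Pass to the stabilizer of one of them in $G_0$, and rescale all markings by one function. The markings then descend modulo $N_0$, with the same differences.

\smallskip
\emph{Step 1. We may assume that ${\bf O}_{2'}(G)=1$.}

Let $1\ne K\lhd G$ have odd order, and write $S=\Ind_{G_\theta}^G(\hat\theta\otimes S_1)$ with $\theta$ a simple constituent of $S|_K$. Each $\sigma$ is trivial on $U\cap K$, so it extends to $UK$ with $K$ in its kernel. Induce $X$ to $UK$, conjugate so that it lies over $\theta$, take the Clifford correspondent, and remove $\hat\theta$. All the indices involved are odd. We obtain a frame for $(G_\theta/K,S_1)$ with subgroup $(UK)_\theta/K$.

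The passage from $U$ to $UK$ preserves the local type. If two new frames are linked at $QK/K$, then the frames on $UK$ and $U'K$ are linked at $Q$, because $\dim\hat\theta$ is odd. So the new frames have a single local type, with the same spin space $\cW$. Take the weighting given by induction, and pull it back to $\mathcal F$.

We check that congruent new frames come from congruent old ones. Put $\widetilde D=UK\cap U'K$. The maps $\sigma$ and $\sigma'$ agree on $\widetilde D_\theta$, hence on $\widetilde D$ by Lemma \ref{rigid}. Also, $\Hom_{\widetilde D}(\Ind_U^{UK}X,\Ind_{U'}^{U'K}X')\ne0$. By Mackey's formula, $\Hom_{U\cap{}^gU'}(X,gX')\ne0$ for some $g\in K$. This gives congruence.

Given a marked family, rescale so that $\alpha$ is inflated from $G_0/(G_0\cap K)\cong G_0K/K$. Each marking is then trivial on $U\cap K$, so it gives a marking of the new frame. We obtain a marked family on $(G_0K)_\theta/K$. By the preceding paragraph and the uniqueness of identifications, old and new differences agree on a common Sylow $2$-subgroup. So the new family is separated and tight if the old one is, and the required bound follows.

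\smallskip
\emph{Step 2. We may assume that each $\sigma$ is injective on $N={\bf O}_2(G)$.}

By Lemma \ref{global} and (i), we may assume that all frames give the same $G$-invariant spin space in $\Hom(N,\{\pm1\})$. So the kernel of $\sigma|_N$ is a normal subgroup of $G$ that does not depend on the frame. If it is nontrivial, we use (ii) and induction. Thus we may identify $N$ with a nonzero spin space $W_J$, the same for every frame. Since ${\bf C}_G(N)=N$, we have $G/N\le\A(W_J)$.

\smallskip
\emph{Step 3. We may assume that the frames share a nonzero part that is defined on all of $G$.}

Apply Lemma \ref{spin}(c) to $U/N\le\A(W_J)$. This gives each frame a nonempty label $J(R)\subseteq J$. We claim that these labels are common.

By cancellation, $S=Y_J\otimes\widehat S$, where every $Y_{J^c}\otimes X$ is an inducer of $\widehat S$. Two linked frames therefore share a vertex $P_0$ of $\widehat S$. Choose a Sylow subgroup $R$ of $U$ containing $P_0$. Then $P_0$ is the stabilizer in $R$ of an orientation of $W_{J^c}$.

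Let $U_0$ be the kernel of the action of $U$ on $J$. The group $U_0/N$ has a normal $2$-complement, and $N\le\ker\sigma_{J^c}$. By \eqref{N}, the image $\sigma_{J^c}(U_0)$ is a normal $2$-subgroup of $\sigma_{J^c}(U)$, so it acts trivially on $W_{J^c}$. Thus $R\cap U_0\le P_0$. It follows that $J(R)$ depends only on $P_0$, which proves the claim.

By (i), we may assume that $J_1=J(R)$ is the same $G$-invariant set for every frame. Let $N_1\le N$ correspond to $W_{J_1}$. The rotation groups of its factors generate a normal subgroup of $G/N$ of odd order. This subgroup lies in every $U/N$ and has no nonzero fixed point on $W_{J_1}$. Therefore
\[
H^2(G/N,W_{J_1})=0\qquad\text{and}\qquad H^1(U/N,W_{J_1})=0.
\]
The first equality shows that the projection $N\to W_{J_1}$ extends to a homomorphism $\sigma_1:G\to\cC(W_{J_1})$. By the second, we may assume that $\sigma_{J_1}=\sigma_1|_U$ for every frame.

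\smallskip
\emph{Step 4. We remove the shared part.}

For each frame, let $J_2$ be the complement of $J_1$ in $I$. By cancellation, $S=Y_{J_1}\otimes S_1$, and $(U/N_1,\sigma_{J_2},X)$ is a frame for $(G/N_1,S_1)$. If two of these new frames are congruent, so are the original frames. We will apply Lemma \ref{sum} to the new frames, as we may by induction.

Fix a vertex $P/N_1$ of $S_1$, and consider a new frame based there. Then $P$ is Sylow in the stabilizer in $U$ of an orientation of $W_{J_2}$. So $P$ is transitive on $\Omega_{J_1}$. For $\eps_1\in\Omega_{J_1}$, the group $Q=P_{\eps_1}$ is a vertex of the original frame. At this vertex we have $\cW=\cW_1\oplus\cW_2$, where $\cW_1\cong W_{J_1}^Q$ and $\cW_2$ consists of the members of $\cW$ that are trivial on $N_1$. Define
\begin{align*}
B_0&=\{\lambda\in\Hom(P/N_1,\mu):\lambda|_Q=1\},\\
\Sigma&=\{\lambda\in\Hom(P/N_1,\mu):\lambda|_Q\in\cW_2^\gen\}.
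\end{align*}
These sets do not depend on $\eps_1$, and they are invariant under $\N_U(P)$. A $P$-fixed generic vector of $W_{J_2}$ is also $Q$-fixed. So $\Sigma$ contains the generic vectors in the label of the local type of the new frame.

Suppose that two new frames are linked at $P/N_1$. The linking projection maps some odd-dimensional $P$-summand $V_1$ isomorphically onto a summand. The projection for the original frames does the same to the $Q$-summand $\eps_1\otimes V_1$. So the original frames are linked at $Q$, and they have the same $\cW$. Hence the labels $(B_0,\Sigma)$ are common. By Lemma \ref{cube},
\[
|\Sigma|\le|B_0|\,|\cW_2^\gen|\le|\Omega_{J_1}^Q|\,|\cW_2^\gen|\le|\cW_1^\gen|\,|\cW_2^\gen|=|\cW^\gen|.
\]
Lemma \ref{sum} now gives a weighting of total weight at most $|\cW^\gen|$, which we pull back to $\mathcal F$.

Finally, take a separated tight marked family with frames in one class. Fix a spin representation $\Theta_1$ of $G$ over $\sigma_1$, and write each marking as $\Theta_1\otimes\Theta_2$. The $\Theta_2$ have a common factor set and the same differences as before. These differences are trivial on $Q\supseteq N_1$, so the $\Theta_2$ descend modulo $N_1$ by (ii). The resulting family is separated, and its differences restrict on $P/N_1$ to elements of $B_0$. By Lemma \ref{sum}, it has at most $w_\tau$ members.
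\end{proof}

The remaining case of our main result follows quickly.

\begin{proof}[Proof of Theorem \ref{A} for $p=2$]
Let $S$ afford $\varphi$. By Lemma \ref{frames}, applied with the trivial factor set, each lift has a frame and a marking. Apply Lemma \ref{sum} to these frames, with $B_0=\Sigma=B$. The lifts whose frames lie in a class $\tau$ form a separated marked family with $G_0=G$. So the number of lifts is at most $\sum w_\tau\le|B|=|Q:Q'|$.
\end{proof}

The results of \cite{CL} are proved more generally for the $\pi$-partial characters of a $\pi$-separable group. Our arguments use modules in characteristic $p$, and so they cover only $\pi=p'$. We have not proved the analog of Theorem \ref{A} for an arbitrary set of primes. A natural first step would be to find a substitute for the multiplicity module in that setting.

\end{document}
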